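\documentclass[10pt]{amsart}

\usepackage{amssymb,amsbsy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newenvironment{pf}{\medskip\noindent{{\em Proof: }}}{\qed\medskip}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Mult}{\mathrm{mult}}
\newcommand{\Lcm}{\mathrm{lcm}}
\newcommand{\Ord}{\mathrm{ord}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bZ}{\mathbb{Z}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the trace formula]{A short proof of the trace formula for Galois actions on models of curves}
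\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After a tame base change, the Galois group acts on the special fiber of a regular model of a curve. Halle expressed the Brauer trace of this action on the cohomology of the structure sheaf as a sum of explicit polynomials, indexed by the vertices and edges of the dual graph of the original model. We give a short proof of his formula. The main step is a filtration of each exceptional chain whose graded pieces become acyclic after a twist at the two ends of the chain. The trace can then be read off at the two end points, without a fixed point formula and without computing the action along the chain. The proof does not require the degree of the extension to be large.

We also deduce that the jumps of the N\'eron model of the Jacobian are determined by the labeled dual graph, and that the denominator of each non-zero jump divides the multiplicity of a principal component.
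\end{abstract}

\maketitle

\section{Introduction}

\subsection{Models and tame base change}
Fix a complete discrete valuation ring $R$ whose residue field $k$ is algebraically closed, of characteristic $p \geq 0$. Let $K$ be the fraction field, and let $X/K$ be a smooth, projective, geometrically connected curve of positive genus. Choose an \emph{SNC-model} $\cX$ of $X$, that is, a regular, flat and projective model over $R$ whose special fiber has strict normal crossings.

Take a tame extension $K'/K$ whose degree $n$ is prime to the multiplicities of the components of $\cX_k$. Base change, normalization and minimal desingularization turn $\cX$ into an SNC-model $\cY$ of $X_{K'}$, on which the Galois group $G = \boldsymbol{\mu}_n$ acts. The representation of $G$ on $H^1(\cY_k, \cO_{\cY_k})$ is of interest because it governs Edixhoven's filtration on the N\'eron model of the Jacobian of $X$ (\cite{Edix}, Theorem 5.3).

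\subsection{The trace formula}
The main result of Halle's paper \cite{Halle} (Theorem 10.10) computes, for $n \gg 0$, the Brauer trace of $\xi \in G$ on the formal difference $H^0(\cY_k, \cO_{\cY_k}) - H^1(\cY_k, \cO_{\cY_k})$. There is one term for each component of $\cX_k$, and one for each node. The term at a node is the corresponding trace for the chain of exceptional curves above it, and almost all the work goes into evaluating this term (\cite{Halle}, Theorem 10.9).

Halle does this in four stages. He follows the action through the blow-ups of the resolution, and applies the Lefschetz-Riemann-Roch formula on every exceptional curve. He then determines the shape of the chain for large $n$ by means of continued fractions. Finally, he reduces the resulting sum of rational functions to a polynomial by an inductive cancellation. The Lefschetz-Riemann-Roch method is also the one used in \cite{HalleAIF}, and we are not aware of another proof of the formula.

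\subsection{}
We reprove these two results in Theorem \ref{local} and Theorem \ref{global}, for every admissible $n > 1$, and with none of the four stages. Let $Z$ be the part of $\cY_k$ supported on one chain. We filter $Z$ by the divisors $\lceil tZ \rceil$, where $0 \leq t \leq 1$. Each graded piece is an invertible sheaf on a reduced curve. After a twist at the two ends of the chain, it has degrees $(-1, 0, \ldots, 0)$ on every connected component of this curve, and hence no cohomology (Lemma \ref{acyclic}). Only the two end points are left to contribute. They lie on curves that $G$ fixes pointwise, where the eigenvalues are immediate (Lemma \ref{scalar}), and counting them gives the formula.

Apart from Riemann-Roch for curves and basic intersection theory, the proof has one input: the exceptional locus above a node is a chain of projective lines (Proposition \ref{chain}). This classical fact is needed just to state the formula, and it is quoted in \cite{Halle} as well. No result proved in \cite{Halle} is used.

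\subsection{Jumps and related work}
In Section \ref{jumps} we derive the general statements on characters and jumps that Halle obtains from his trace computations (\cite{Halle}, Theorem 11.1 and Corollaries 11.2 and 11.3). These have been taken further since. Halle and Nicaise removed the hypothesis, made in \cite{Halle}, that components with multiplicities divisible by $p$ do not meet (\cite{HN}, Theorem 6.3.1.3). Eriksson, Halle and Nicaise found an explicit formula for the jumps by logarithmic geometry (\cite{EHN}, Theorem 5.4.1). Kaya, Maex and Waeterschoot gave a short proof that the jumps are rational, using weight functions, and note that their method does not seem to give the explicit formula (\cite{KMW}, Section 1). So we claim no novelty for the statements in Section \ref{jumps}.

Two of our tools are borrowed. Splitting off divisors from $\cY_k$ to reduce to invertible sheaves is Halle's idea, and our treatment of the non-exceptional components is essentially his (\cite{Halle}, Section 6 and Proposition 8.3). Rounded multiples of a divisor are standard for cyclic covers (\cite{EV}, \S 3), and they enter the formula of \cite{EHN}. They also occur in the theory of multiplier ideals, where our curves $E_t$ have an analogue in the maximal jumping divisors of \cite{AADG}. What we add is the use of an acyclic twist to concentrate the equivariant computation at the ends of the chain.

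\section{Tame extensions and desingularizations}

We first fix the set-up, and collect what we need to know about the special fiber of $\cY$.

\subsection{Construction}\label{construction}
Let $\pi$ be a uniformizer of $R$. Up to the end of Section \ref{singularities}, we allow $\cX$ to be either an SNC-model of $X$, or a \emph{germ}
$$ \Spec \bigl( R[[u_1,u_2]]/(\pi - u_1^{m_1} u_2^{m_2}) \bigr), \qquad m_1, m_2 \geq 1. $$
The arguments are the same in the two cases. A \emph{node} is a point where two components of $\cX_k$ meet.

Denote by $N$ the least common multiple of the multiplicities in $\cX_k$. We call an integer $n > 1$ \emph{admissible} if it is prime to $N$ and invertible in $k$. Fix such an $n$, and put $R' = R[\pi']/(\pi'^n - \pi)$. Let $\cY$ be the minimal desingularization of the normalization of $\cX \otimes_R R'$, and let $h : \cY \rightarrow \cX$ be the natural map. It is proper, of degree $n$.

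The group $G = \boldsymbol{\mu}_n$ acts on $R'$ by $[\xi](\pi') = \xi \pi'$. Normalization and minimal desingularization are canonical, so $G$ acts on $\cY$, and $h$ is $G$-invariant.

\subsection{The exceptional chains}
The geometry of $\cY$ is given by the Jung-Hirzebruch resolution, which we quote in the following form.

\begin{prop}\label{chain}
The divisor $\cY_k$ has strict normal crossings, and $h$ is finite over the complement of the nodes. If $x$ is a node, the reduced fiber $h^{-1}(x)$ is a chain of projective lines $C_1, \ldots, C_L$, with $L \geq 1$ and $C_l^2 \leq -2$. It meets the remaining components of $\cY_k$ in exactly two points: $C_1$ meets a component $C_0$ dominating one of the branches at $x$, and $C_L$ meets a component $C_{L+1}$ dominating the other.
\end{prop}

For germs, and for models in which no two components with multiplicities divisible by $p$ meet, see \cite{Tame}, Sections 2 and 4, and \cite{CES}, Theorem 2.4.1. This is the setting of \cite{Halle}. For arbitrary SNC-models, see \cite{HN}, Chapter 4.

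\begin{ntn}\label{notation}
At a node $x$, we write $\mu_l$ for the multiplicity of $C_l$ in $\cY_k$. We let $m_2$ be the multiplicity of the branch dominated by $C_0$, and $m_1$ that of the branch dominated by $C_{L+1}$. The triple $\sigma = (m_1,m_2,n)$ is the \emph{type} of $x$.
\end{ntn}

\begin{lemma}\label{ends}
The following statements hold:
\begin{enumerate}
\item Each component $D$ of $\cX_k$ is dominated by a single component $C$ of $\cY_k$. The map $C \rightarrow D$ is an isomorphism, $\Mult(C) = \Mult(D)$, and $G$ acts trivially on $C$. In particular, $\mu_0 = m_2$ and $\mu_{L+1} = m_1$.
\item At a node of type $\sigma = (m_1,m_2,n)$, there are integers $0 < q, q' < n$ with
$$ n \mu_1 = m_1 + q m_2, \qquad n \mu_L = m_2 + q' m_1. $$
\item The integers $\mu_1$ and $\mu_L$ are determined by $\sigma$. For $n > |m_1 - m_2|$, they depend on $n$ only through its class modulo $\Lcm(m_1,m_2)$.
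\end{enumerate}
\end{lemma}
\begin{pf}
(1) If $C$ dominates $D$ with ramification index $e$, then $\pi = \pi'^n$ gives $e \cdot \Mult(D) = n \cdot \Mult(C)$, so $n$ divides $e$. As $h$ has degree $n$, it follows that $e = n$, that $C$ is unique, and that $C \rightarrow D$ is birational. This map is finite and $D$ is normal, so it is an isomorphism. Since $h$ is $G$-invariant, $G$ acts trivially on $C$.

(2) Let $u_1$ and $u_2$ be local equations for the branches dominated by $C_{L+1}$ and $C_0$, respectively. The function $u_1$ vanishes on $C_1$, and by (1) it restricts to a uniformizer of $C_0$ at $C_0 \cap C_1$. Hence $\Ord_{C_1}(u_1) = 1$. Put $q_l = \Ord_{C_l}(u_2)$. Since $\pi'^n$ is a unit times $u_1^{m_1} u_2^{m_2}$, we get $n \mu_1 = m_1 + q_1 m_2$, where $q_1 > 0$. The divisor of $u_2$ has degree zero on $C_l$ for $1 \leq l \leq L$, so
$$ q_{l-1} + q_{l+1} = - q_l C_l^2 \geq 2 q_l. $$
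The sequence $(q_l)$ is thus convex, with $q_0 = n$ and $q_{L+1} = 0$, and so $q_1 < n$. The second equation follows by symmetry.

(3) As $m_2$ is invertible modulo $n$, the conditions in (2) determine $q$ and $\mu_1$. If $n > |m_1 - m_2|$, then $n \mu_1 \leq m_1 + (n-1) m_2 < n (m_2 + 1)$. So $\mu_1$ is the unique solution of $n \mu_1 \equiv m_1 \pmod{m_2}$ in $\{1, \ldots, m_2\}$. The same argument applies to $\mu_L$.
\end{pf}

\section{Traces on cohomology}

In this section we introduce the traces to be computed, and determine the only eigenvalues that we shall need.

\subsection{Brauer traces}
The \emph{Brauer trace} $\Tr_{\beta}(\xi \mid V)$ of $\xi \in G$ on a finite dimensional $k[G]$-module $V$ is the sum of the Teichm\"uller lifts of its eigenvalues (\cite{Serre}, Chapter 18). If $p = 0$, we mean the ordinary trace. A root of unity and its lift are denoted by the same letter. If $m$ is prime to $n$, we write
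$$ \xi^{r/m} := \xi^{\alpha r}, \qquad \text{where } \alpha m \equiv 1 \pmod n. $$
This depends only on the rational number $r/m$.

For a coherent $G$-sheaf $\mathcal{M}$ on $\cY_k$ with proper support, we put
$$ \Tr_{\xi}(\mathcal{M}) = \Tr_{\beta}(\xi \mid H^0(\cY_k, \mathcal{M})) - \Tr_{\beta}(\xi \mid H^1(\cY_k, \mathcal{M})). $$
By the long exact cohomology sequence, $\Tr_{\xi}$ is additive on short exact sequences of $G$-sheaves.

\subsection{The sheaves $\cO_E(-A)$}
Let $A$ and $E$ be $G$-stable effective divisors on $\cY$, with $E \leq \cY_k$. The action on $\cO_{\cY}$ preserves their ideal sheaves, so
$$ \cO_E(-A) = \cO_{\cY}(-A)/\cO_{\cY}(-A-E) $$
is an invertible $G$-sheaf on $E$. It fits into an exact sequence of $G$-sheaves
\begin{equation}\label{add}
0 \rightarrow \cO_E(-A) \rightarrow \cO_{A+E} \rightarrow \cO_A \rightarrow 0.
\end{equation}
If $C$ is a $G$-stable component of $\cY_k$ that is not contained in $E$, we also have
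\begin{equation}\label{twist}
0 \rightarrow \cO_E(-A-C) \rightarrow \cO_E(-A) \rightarrow \cO_C(-A)|_{E \cap C} \rightarrow 0.
\end{equation}

\begin{lemma}\label{scalar}
Let $C$ be a component of $\cY_k$ of multiplicity $m$ that dominates a component of $\cX_k$. If $C$ has coefficient $r$ in $A$, then $\xi$ acts on $\cO_C(-A)$ as multiplication by $\xi^{r/m}$.
\end{lemma}
\begin{pf}
By Lemma \ref{ends} (1) the action is $\cO_C$-linear, so we can compute it at the generic point of $C$. Let $\mathfrak{p}$ be the maximal ideal of the local ring of $\cY$ at this point. Then $\xi$ acts on the line $\mathfrak{p}/\mathfrak{p}^2$ by a scalar $\theta$ with $\theta^n = 1$, and on the stalk $\mathfrak{p}^r/\mathfrak{p}^{r+1}$ of $\cO_C(-A)$ by $\theta^r$. Since $\pi'$ spans $\mathfrak{p}^m/\mathfrak{p}^{m+1}$, we have $\theta^m = \xi$. Thus $\theta = \xi^{1/m}$.
\end{pf}

\section{The trace formula for a singularity}\label{singularities}

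Fix a node of type $\sigma = (m_1,m_2,n)$, and keep Notation \ref{notation}. The divisor
$$ Z = \sum_{l=1}^{L} \mu_l C_l $$
is $G$-stable and proper over $k$. We are going to compute $\Tr_{\xi}(\cO_Z)$. When $\cX$ is a germ, this is the trace attached to the singularity $\sigma$ in \cite{Halle}, Section 9.

\subsection{An acyclic twist}
For a real number $t \in [0,1]$, define
$$ Z_t = \sum_{l=1}^{L} \lceil t \mu_l \rceil C_l, \qquad E_t = \sum_{1 \leq l \leq L,\ t \mu_l \in \bZ} C_l, $$
and
$$ B_t = (\lfloor t \mu_0 \rfloor + 1) C_0 + \lceil t \mu_{L+1} \rceil C_{L+1}. $$
These divisors are $G$-stable, because $Z$, $C_0$ and $C_{L+1}$ are. Note that the two coefficients of $B_t$ are rounded differently.

\begin{lemma}\label{acyclic}
The sheaf $\cO_{E_t}(- Z_t - B_t)$ has $H^0 = H^1 = 0$.
\end{lemma}
\begin{pf}
Write the coefficient of $C_l$ in $Z_t + B_t$ as $t \mu_l + \delta_l$. Then $0 < \delta_0 \leq 1$, and $0 \leq \delta_l < 1$ for $1 \leq l \leq L+1$. The components of $E_t$ are the $C_l$ with $1 \leq l \leq L$ and $\delta_l = 0$. Since $\cY_k \cdot C_l = 0$, the degree of our sheaf on such a component is
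$$ - (Z_t + B_t) \cdot C_l = - \delta_{l-1} - \delta_{l+1}. $$

Let $C_i + \ldots + C_j$ be a connected component of $E_t$. As $\delta_{i-1} > 0$, the degree on $C_i$ is an integer in the interval $(-2,0)$, so it is $-1$. For $i < l \leq j$ we have $\delta_{l-1} = 0$, so the degree on $C_l$ is an integer in $(-1,0]$, and it is $0$. A global section therefore vanishes on $C_i$, and then successively on $C_{i+1}, \ldots, C_j$. Moreover, the total degree is $-1$ on a curve of arithmetic genus $0$, so the Euler characteristic is zero. Hence $H^1$ vanishes too.
\end{pf}

\subsection{Counting at the two ends}

\begin{thm}[cf.~\cite{Halle}, Theorem 10.9]\label{local}
Let $n$ be admissible, and put $m = \gcd(m_1,m_2)$. For every $\xi \in G$, the trace $\Tr_{\xi}(\cO_Z)$ equals
\begin{equation}\label{edge}
\begin{split}
\Tr_{\sigma}(\xi) := {} & \sum_{r=0}^{\mu_0 - 1} \Bigl( \mu_1 - \Bigl\lceil \frac{r \mu_1}{\mu_0} \Bigr\rceil \Bigr) \xi^{r/\mu_0} \\
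& + \sum_{r=0}^{\mu_{L+1} - 1} \Bigl( \mu_L - \Bigl\lceil \frac{r \mu_L}{\mu_{L+1}} \Bigr\rceil \Bigr) \xi^{r/\mu_{L+1}} - \sum_{r=0}^{m-1} \xi^{r/m}.
\end{split}
\end{equation}
The coefficients are determined by $\sigma$. For $n > |m_1 - m_2|$, they depend on $n$ only through its class modulo $\Lcm(m_1,m_2)$.
\end{thm}
\begin{pf}
There are finitely many $t \in [0,1]$ with $E_t \neq 0$, among them $0$ and $1$. If $t < t'$ are two consecutive ones, then $Z_{t'} = Z_t + E_t$. As $Z_0 = 0$ and $Z_1 = Z$, Sequence (\ref{add}) gives
$$ \Tr_{\xi}(\cO_Z) = \sum_{0 \leq t < 1} \Tr_{\xi}(\cO_{E_t}(-Z_t)). $$
We pass from $\cO_{E_t}(-Z_t)$ to its subsheaf $\cO_{E_t}(-Z_t - B_t)$ by applying Sequence (\ref{twist}) to one copy of $C_0$ or $C_{L+1}$ at a time. The last sheaf has trace zero by Lemma \ref{acyclic}, so it remains to add up the traces of the quotients.

The step that raises the coefficient of $C_0$ from $r$ to $r+1$ occurs when $0 \leq r \leq t \mu_0$. Its quotient is zero unless $E_t$ contains $C_1$, that is, unless $t = s/\mu_1$ with $s \in \bZ$. In that case the quotient is one-dimensional and supported at $C_0 \cap C_1$, and its trace is $\xi^{r/\mu_0}$ by Lemma \ref{scalar}. So we get a term $\xi^{r/\mu_0}$ for every pair of integers $(r,s)$ with
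$$ 0 \leq r/\mu_0 \leq s/\mu_1 < 1. $$
For a given $r$ with $0 \leq r < \mu_0$, there are $\mu_1 - \lceil r \mu_1/\mu_0 \rceil$ such pairs. This is the first sum in (\ref{edge}).

For $C_{L+1}$, the corresponding step occurs when $0 \leq r < t \mu_{L+1}$. So we get a term $\xi^{r/\mu_{L+1}}$ for every pair $(r,s)$ with
$$ 0 \leq r/\mu_{L+1} < s/\mu_L < 1. $$
Allowing equality in the middle would give the second sum in (\ref{edge}). By Lemma \ref{ends} we have $\gcd(\mu_L, \mu_{L+1}) = \gcd(n \mu_L, m_1) = m$, so the common values of $r/\mu_{L+1}$ and $s/\mu_L$ are $0, 1/m, \ldots, (m-1)/m$. Removing these pairs subtracts the third sum.

The statement about the coefficients is Lemma \ref{ends} (3).
\end{pf}

\begin{ex}
We check the formula directly for a small value of $n$. Take the germ with $\sigma = (1,5,2)$. The normalized base change is the ordinary double point $z^2 = u_1 u_2$, where $z = \pi'/u_2^2$. So $L = 1$ and $(\mu_0, \mu_1, \mu_2) = (5,3,1)$. Since $\xi^2 = 1$, Formula (\ref{edge}) reads
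$$ (3 + 2 \xi + \xi^2 + \xi^3) + 3 - 1 = 6 + 3 \xi. $$
On the other hand, $H^1(\cO_{3C_1}) = 0$, and $H^0(\cO_{3C_1})$ is the local ring of the double point modulo the cube of its maximal ideal. It has a basis consisting of the six invariant monomials $1$, $u_1$, $u_2$, $u_1^2$, $u_1 u_2$, $u_2^2$, and the three monomials $z$, $z u_1$, $z u_2$ with eigenvalue $\xi$.
\end{ex}

\section{The trace formula for the special fiber}

From now on, $\cX$ is an SNC-model of $X$. We obtain the main theorem by adding the non-exceptional components to the exceptional chains.

\subsection{The labeled graph}
Let $\cV$ be the set of components of $\cX_k$, and $\cE$ the set of nodes. These are the vertices and the edges of the dual graph $\Gamma$, which is connected and has no loops. We label $v \in \cV$ with the multiplicity $m_v$ and the genus $g_v$ of the corresponding component $D_v$, and we write $C_v$ for the component of $\cY_k$ above $D_v$. For $\varepsilon \in \cE$, we let $\sigma(\varepsilon)$ be its type, and $Z_{\varepsilon}$ the divisor studied in Section \ref{singularities}. Then
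$$ \cY_k = \sum_{\varepsilon \in \cE} Z_{\varepsilon} + \sum_{v \in \cV} m_v C_v. $$
By Proposition \ref{chain}, the $Z_{\varepsilon}$ are pairwise disjoint, and so are the $C_v$. If $\varepsilon$ is an edge at $v$, let $\mu_{v,\varepsilon}$ be the multiplicity of the component of $Z_{\varepsilon}$ that meets $C_v$. The relation $\cY_k \cdot C_v = 0$ becomes
\begin{equation}\label{self}
m_v C_v^2 = - \sum_{\varepsilon \ni v} \mu_{v,\varepsilon}.
\end{equation}

\begin{thm}[cf.~\cite{Halle}, Theorem 10.10]\label{global}
For every admissible $n$ and every $\xi \in \boldsymbol{\mu}_n$, we have
$$ \Tr_{\xi}(\cO_{\cY_k}) = \sum_{v \in \cV} \Tr_v(\xi) + \sum_{\varepsilon \in \cE} \Tr_{\sigma(\varepsilon)}(\xi), $$
where $\Tr_{\sigma(\varepsilon)}(\xi)$ is given by (\ref{edge}), and where
$$ \Tr_v(\xi) = \sum_{r=0}^{m_v - 1} \bigl( (m_v - r) C_v^2 + 1 - g_v \bigr) \xi^{r/m_v}. $$
For given $n$ and $\xi$, every term is determined by the labeled graph $\Gamma$.
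\end{thm}
\begin{pf}
For the divisor $A = \sum_{\varepsilon} Z_{\varepsilon}$, Theorem \ref{local} gives $\Tr_{\xi}(\cO_A) = \sum_{\varepsilon} \Tr_{\sigma(\varepsilon)}(\xi)$. We enlarge $A$ to $\cY_k$ by adding one curve $C_v$ at a time. By Sequence (\ref{add}), raising the coefficient of $C_v$ in $A$ from $r$ to $r+1$ increases the trace by $\Tr_{\xi}(\cO_{C_v}(-A))$. The curves $C_v$ being disjoint, this sheaf has degree
$$ - A \cdot C_v = (\cY_k - A) \cdot C_v = (m_v - r) C_v^2. $$
By Lemma \ref{scalar} and Riemann-Roch, its trace is the $r$-th term of $\Tr_v(\xi)$. This proves the formula. The last statement follows from Lemma \ref{ends} (3) and Equation (\ref{self}).
\end{pf}

\subsection{Collecting terms}
For the applications, it is convenient to remove all reference to $\cY$ from the right hand side. Write $\langle x \rangle = x - \lfloor x \rfloor$. For $a \in [0,1)$, let $\cV_a$ be the set of vertices $v$ with $a m_v \in \bZ$, and let $\cE_a$ be the set of edges with both ends in $\cV_a$. Put
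\begin{equation}\label{c}
c(a) = \sum_{v \in \cV_a} \Bigl( 1 - g_v - \sum_{v' \sim v} \langle - a m_{v'} \rangle \Bigr) - |\cE_a|.
\end{equation}
Here the inner sum has one term for each edge at $v$, and $v'$ is the other end of that edge. The function $c$ depends only on the labeled graph, and it vanishes outside the set $T = \{ 0, 1/N, \ldots, (N-1)/N \}$.

\begin{cor}\label{collected}
We have $\Tr_{\xi}(\cO_{\cY_k}) = \sum_{a \in T} c(a) \, \xi^{- \lfloor na \rfloor}$.
\end{cor}
\begin{pf}
All exponents in Theorem \ref{global} belong to $T$. The map $a \mapsto t = \langle na \rangle$ permutes $T$, and it satisfies $\cV_t = \cV_a$ and $\xi^t = \xi^{- \lfloor na \rfloor}$. So it is enough to show that the coefficients of the terms with exponent $t$ add up to $c(a)$.

The last sum in (\ref{edge}) contributes $-1$ for each edge in $\cE_a$. Every other term is attached to a vertex $v \in \cV_a$, and has $r = t m_v$. By (\ref{self}), the coefficients attached to $v$ add up to
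$$ (1-t) m_v C_v^2 + 1 - g_v + \sum_{\varepsilon \ni v} \bigl( \mu_{v,\varepsilon} - \lceil t \mu_{v,\varepsilon} \rceil \bigr) = 1 - g_v - \sum_{\varepsilon \ni v} \langle - t \mu_{v,\varepsilon} \rangle. $$
If $\varepsilon$ joins $v$ to $v'$, then $n \mu_{v,\varepsilon} \equiv m_{v'} \pmod{m_v}$ by Lemma \ref{ends} (2). Hence $t \mu_{v,\varepsilon} \equiv a n \mu_{v,\varepsilon} \equiv a m_{v'}$ modulo $\bZ$, as required.
\end{pf}

\section{Characters and jumps}\label{jumps}

In this section we assume that the multiplicities $m_v$ have greatest common divisor $1$. This is the case if $X(K) \neq \emptyset$ (\cite{Liu}, Corollary 9.1.32). We put
$$ d(0) = 1 - c(0), \qquad d(a) = - c(a) \quad \text{for } 0 < a < 1. $$

\subsection{The representation on $H^1$}

\begin{thm}\label{characters}
For every admissible $n$, the representation of $\boldsymbol{\mu}_n$ on $H^1(\cY_k, \cO_{\cY_k})$ is the direct sum, over $a \in T$, of $d(a)$ copies of the character $\xi \mapsto \xi^{- \lfloor na \rfloor}$. In particular, it depends only on $n$ and the labeled graph $\Gamma$.
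\end{thm}
\begin{pf}
The multiplicities in $\cY_k$ also have greatest common divisor $1$, which implies that $H^0(\cY_k, \cO_{\cY_k}) = k$ (\cite{AW}, Lemma 2.6). The action on this space is trivial. By Corollary \ref{collected}, the Brauer character of $H^1(\cY_k, \cO_{\cY_k})$ is thus $\sum_a d(a) \xi^{- \lfloor na \rfloor}$, and since $n$ is invertible in $k$, this determines the representation. To see that $d(a) \geq 0$, take $n > N$, so that the integers $\lfloor na \rfloor$ with $a \in T$ are distinct modulo $n$.
\end{pf}

\subsection{Edixhoven's filtration}
Let $\cJ$ and $\cJ'$ be the N\'eron models of the Jacobians of $X$ and $X_{K'}$. Edixhoven defines a descending filtration of $\cJ_k$ by closed subgroup schemes $\cF^b$, indexed by $b \in \bZ_{(p)} \cap [0,1]$, with $\cF^0 = \cJ_k$ and $\cF^1 = 0$ (\cite{Edix}, Section 5 and Remark 5.4.5). For a $k$-algebra $B$, the group $\cF^{i/n}(B)$ is the kernel of $\cJ(B) \rightarrow \cJ'(B \otimes_R R'/(\pi'^i))$.

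We use two standard facts. First, the tangent space of $\cJ'_k$ at the origin is canonically $H^1(\cY_k, \cO_{\cY_k})$ (\cite{BLR}, Theorems 8.4/1 and 9.5/4). Second, the dimensions of the quotients $\cF^{i/n}/\cF^{(i+1)/n}$ are those of the eigenspaces of $G$ in this tangent space (\cite{Edix}, Proposition 3.2 and Theorem 5.3). With our convention $[\xi](\pi') = \xi \pi'$, these facts say that
\begin{equation}\label{graded}
\dim \cF^{i/n} - \dim \cF^{(i+1)/n} = \dim_k H^1(\cY_k, \cO_{\cY_k})[-i], \qquad 0 \leq i < n,
\end{equation}
where $[-i]$ denotes the subspace on which every $\xi$ acts by $\xi^{-i}$.

Extend the filtration by $\cF^b = \cJ_k$ for $b < 0$ and $\cF^b = 0$ for $b > 1$. A real number $a$ is a \emph{jump} if
$$ \lim_{b \uparrow a} \dim \cF^b - \lim_{b \downarrow a} \dim \cF^b > 0, $$
and this difference is its \emph{multiplicity}. For $b > 0$, the group $\cF^b$ is a successive extension of vector groups (\cite{Edix}, Theorem 5.3), so a strict inclusion between two such groups always changes the dimension. At $a = 0$ our definition disregards the finite component group of $\cJ_k$, as do the tables in \cite{Halle}.

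\begin{cor}\label{jump formula}
The jumps are the numbers $a \in T$ with $d(a) > 0$, and $a$ has multiplicity $d(a)$. In particular, they are determined by the labeled graph $\Gamma$, independently of $p$.
\end{cor}
\begin{pf}
For admissible $n$ and $0 \leq i \leq n$, Theorem \ref{characters} and (\ref{graded}) give
$$ \dim \cF^{i/n} = \sum_{\lfloor na \rfloor \geq i} d(a) = \sum_{a \geq i/n} d(a). $$
These indices $i/n$ are dense in $[0,1]$, and $\dim \cF^b$ is monotone in $b$.
\end{pf}

A vertex $v$ is \emph{principal} if $g_v > 0$, or if there are at least three edges at $v$.

\begin{cor}\label{principal}
If $a \neq 0$ is a jump, then $a m_v \in \bZ$ for some principal vertex $v$. Hence all jumps have the form $i/\tilde{n}$ with $0 \leq i < \tilde{n}$, where $\tilde{n}$ is the least common multiple of the multiplicities of the principal vertices.
\end{cor}
\begin{pf}
Let $0 < a < 1$, and suppose that $\cV_a$ contains no principal vertex. For $v \in \cV_a$, the sum
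$$ \sum_{v' \sim v} a m_{v'} = - a m_v D_v^2 $$
is an integer and has at most two terms. So either all its terms are integers, or it has two terms and neither is an integer.

A neighbor of a vertex of the first kind lies in $\cV_a$, and is again of the first kind. But $\Gamma$ is connected, and $\cV_a \neq \cV$ because the $m_v$ have greatest common divisor $1$. So every $v \in \cV_a$ is of the second kind. Then $\cE_a$ is empty, and each $v \in \cV_a$ has $g_v = 0$ and $\sum_{v' \sim v} \langle - a m_{v'} \rangle = 1$. By (\ref{c}) we get $c(a) = 0$, so $a$ is not a jump.
\end{pf}

\subsection{Examples in genus $1$ and $2$}
We compare with the two cases that are worked out in \cite{Halle}, Section 11.

\begin{ex}
For Kodaira type $IV$, the graph consists of a vertex of multiplicity $3$ joined to three vertices of multiplicity $1$, all of genus $0$. From (\ref{c}) we get
$$ c(0) = 4 - 3 = 1, \qquad c(1/3) = 1 - 3 \cdot \tfrac{2}{3} = -1, \qquad c(2/3) = 1 - 3 \cdot \tfrac{1}{3} = 0. $$
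So the trace is $1 - \xi^{- \lfloor n/3 \rfloor}$, and the jump is $1/3$.
\end{ex}

\begin{ex}
In the example of genus $2$, there is a single principal vertex. It has genus $0$ and multiplicity $4$, and its neighbors have multiplicities $3$, $2$, $2$ and $1$. No other multiplicity is divisible by $4$. Hence
$$ c(1/4) = c(3/4) = 1 - \bigl( \tfrac{1}{4} + \tfrac{1}{2} + \tfrac{1}{2} + \tfrac{3}{4} \bigr) = -1, $$
and the two jumps are $1/4$ and $3/4$. In both examples, the results agree with those of Halle.
\end{ex}

\end{document}
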